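\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\A{\mathcal{A}}
\def\va{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{On Sinai's localization for random walks driven by interval exchange maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recurrent random walk on $\Z$ whose transition probabilities are read along an orbit of an interval exchange map (i.e.m.). We show that for almost every i.e.m.\ of genus at least two, and for every environment of bounded variation outside a hyperplane, the walk is \emph{localized} in the sense of Sinai and Golosov, although the medium has zero entropy. Its range at time $t$ is $(\log t)^{\theta_1/\theta_2+o(1)}$, where $\theta_1>\theta_2$ are the top two Kontsevich--Zorich exponents. Along times of logarithmic density one, it is found within a bounded distance of a single site determined by the environment. All limit laws of the environment seen from the particle are \emph{purely atomic}.
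\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A random walk in a one-dimensional medium is governed by the Birkhoff sums of a single function. Let $T$ be an invertible ergodic transformation and let $p$ be a function with values in a compact subinterval of $(0,1)$. Given a point $x$, consider the Markov chain $(X_t)_{t\ge0}$ on $\Z$ which starts at $0$ and moves from $n$ to $n+1$ with probability $p(T^nx)$, and to $n-1$ otherwise. Set
\begin{equation}\label{phi}
\varphi=\log\frac{1-p}{p}.
\end{equation}
For almost every $x$, the chain is recurrent exactly when $\varphi$ has mean zero \cite{So,Al}. The Birkhoff sums of $\varphi$ then play the role of a \emph{potential}, in whose valleys the particle may be trapped.

Two opposite behaviours are classical. For independent environments, Sinai \cite{Si1} discovered that the walk travels only a distance of order $(\log t)^2$, and Golosov \cite{Go} showed that it stays within a bounded distance of the bottom of one valley. If $T$ is a Diophantine rotation and $p$ is smooth, then $\varphi$ is a coboundary and the walk obeys the central limit theorem, as shown by Alili \cite{Al} and Sinai \cite{Si2} (see also \cite{CG}).

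It is natural to ask whether localization really needs disorder, or whether it can be the \emph{typical} behaviour in a family of deterministic media of zero entropy. Dolgopyat, Fayad and Saprykina \cite{DFS} showed that Liouville rotations generically produce erratic walks, which are very slow at some times and almost ballistic at others. These rotations have measure zero. In the physics literature, Igl\'oi, Turban and Rieger \cite{ITR} studied media generated by substitutions, and found logarithmically slow motion when the potential has polynomial fluctuations. In this paper we answer the question for \emph{interval exchange maps}, abbreviated \emph{i.e.m.}, which generalize rotations to surfaces of higher genus. To our knowledge, localization was not known for these media.

\subsection{Localization in higher genus}
By the work of Zorich \cite{Zo2} and Forni \cite{Fo}, Birkhoff sums over a typical i.e.m.\ of genus $g\ge2$ fluctuate like $n^{\theta}$, where
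\[
\theta=\theta_2/\theta_1\in(0,1)
\]
is the ratio of the top two Lyapunov exponents of the Kontsevich--Zorich cocycle. A finer description of these fluctuations is due to Bufetov \cite{Bu}. We prove the following, for almost every such i.e.m.\ and for \emph{every} mean zero function $\varphi$ of bounded variation outside a closed hyperplane.
\begin{itemize}
\item For every $x$, almost surely $\max_{s\le t}|X_s|=(\log t)^{1/\theta+o(1)}$ (Theorem~\ref{thm:range}).
\item For every $x$ outside finitely many orbits, there are sites $b_t$ such that $X_t-b_t$ is tight along a set of times of logarithmic density one. We also identify the law of $X_t$ asymptotically (Theorem~\ref{thm:loc}).
\item For every $x$, all limits of the law of $T^{X_t}x$ are purely atomic (Theorem~\ref{thm:atomic}).
\end{itemize}
The set of good i.e.m.\ does not depend on $\varphi$. In particular, step environments with arbitrary discontinuities are allowed. We do not treat the functions in the exceptional hyperplane (see Remark~\ref{rem:kernel}).

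\subsection{Separation of extrema}
The size of the fluctuations determines the range of the walk, but it says nothing about localization. For that, one has to exclude that a valley contains two distant points at almost the same minimal height. In a random medium this follows from independence. Here the medium repeats itself, and we need a new Diophantine condition, which we call \emph{separation} (Definition~\ref{def:sep}).

The proof that it has full measure uses an idea of Marmi, Moussa and Yoccoz \cite{MMY2}: if the lengths vary while a long initial piece of the Rauzy--Veech path is kept fixed, the graph of the Birkhoff sums is \emph{tilted}. They applied it to their limit shapes, in order to find an orbit carrying a wandering interval of an affine i.e.m. We apply it directly to finite sums, and control all local extrema along all orbits at once. To pass to functions of bounded variation we use the correction technique of \cite{MMY1}, in the form in which it is applied to characteristic functions in \cite{MUY}. The decomposition of the potential into valleys follows Sinai \cite{Si1} and Neveu--Pitman \cite{NP}.

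\subsection{Outline of the paper}
Section~\ref{sec:back} collects what we need on Rauzy--Veech induction and on birth and death chains. In Section~\ref{sec:sep} we define separated i.e.m., show that they have full measure, and deduce estimates on the potential. The three theorems are stated and proved in Section~\ref{sec:loc}.

\section{Background and notation}\label{sec:back}

\subsection{Interval exchange maps and Rauzy--Veech induction}
We refer to \cite{Yo} for the notions in this subsection. Fix irreducible combinatorial data $\pi$ on an alphabet $\A$ with $d$ letters, of genus $g\ge2$. Let $\Delta$ be the simplex of positive vectors $\lambda\in\R^\A$ with sum $1$, with its normalized Lebesgue measure. Each $\lambda\in\Delta$ defines an i.e.m.\ $T$, a bijection of $I=[0,1)$ which translates each of the half-open intervals $I_\alpha$ of length $\lambda_\alpha$. We identify $\R^\A$ with the functions constant on each $I_\alpha$, and denote by $\Gamma_0$ the hyperplane of functions of mean zero. Vectors carry the supremum norm, and matrices the associated operator norm.

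We sample the Rauzy--Veech algorithm as follows. \emph{Level} $k\ge0$ is the first step at which the product of the Rauzy--Veech matrices has norm at least $e^k$. At this step we have the first return map of $T$ to an interval $I^{(k)}$, which exchanges intervals $I^{(k)}_\alpha$ of lengths $\lambda^{(k)}_\alpha$. For $j\le k$, the entry $B(j,k)_{\alpha\beta}$ of the matrix $B(j,k)$ counts the visits of $I^{(k)}_\alpha$ to $I^{(j)}_\beta$ before its return to $I^{(k)}$. The return time to $I^{(k)}$ of a point of $I_\alpha^{(k)}$ is $q^{(k)}_\alpha=\sum_\beta B(0,k)_{\alpha\beta}$. An elementary step at most doubles the norm, so that
\begin{equation}\label{heights}
q^{(k)}_\alpha<2e^k .
\end{equation}
The intervals $T^nI^{(k)}_\alpha$, $0\le n<q^{(k)}_\alpha$, are the \emph{floors} of the \emph{tower} $\alpha$ of level $k$. The floors of level $k$ partition $I$.

Let $\gamma$ be a path of the algorithm stopped at level $k$. The vectors $\lambda$ which follow $\gamma$ form a simplex $\Delta_\gamma$, whose vertices are the rows of $B(0,k)$ divided by their sums. For fixed $k$, these simplices partition $\Delta$ up to a null set.

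Let $\theta_1\ge\theta_2\ge\theta_3\ge\dots$ be the Lyapunov exponents of the Kontsevich--Zorich cocycle on $\R^\A$, over Zorich's acceleration \cite{Zo1}. By Veech \cite{Ve}, Forni \cite{Fo} and Avila--Viana \cite{AV}, one has $\theta_1>\theta_2>\max(\theta_3,0)$. We set
\[
\theta=\theta_2/\theta_1,\qquad \theta'=\max(\theta_3,0)/\theta_1,\qquad\text{so that}\quad 0\le\theta'<\theta<1 .
\]

\begin{proposition}\label{prop:typical}
For almost every $\lambda$, all levels are defined and the following hold.
\begin{itemize}
\item[(a)] $\|B(k,k+1)\|=e^{o(k)}$, and $B(k,k')$ has positive entries for some $k'=k+o(k)$.
\item[(b)] $q^{(k)}_\alpha=e^{k+o(k)}$ and $\lambda^{(k)}_\alpha=e^{-k+o(k)}$ for all $\alpha\in\A$.
\item[(c)] There is a hyperplane $E\subset\Gamma_0$ such that, with $E^{(k)}=B(0,k)E$,
\[
\|B(j,k)_{|E^{(j)}}\|\le e^{\theta'(k-j)+o(k)}\qquad(0\le j\le k).
\]
For $v\in\Gamma_0\setminus E$, the vector $v^{(k)}=B(0,k)v$ has norm $e^{\theta k+o(k)}$, and its angle with $E^{(k)}$ is at least $e^{-o(k)}$.
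\end{itemize}
\end{proposition}

These are standard facts. Zorich's acceleration has a finite ergodic invariant measure equivalent to Lebesgue measure, for which the cocycle is log-integrable \cite{Zo1}. Level $k$ is reached after $k/\theta_1+o(k)$ of its steps, and an incomplete step changes norms by a factor $e^{o(k)}$. So (a) follows from Birkhoff's theorem and (c) from Oseledets' theorem, the spaces $\Gamma_0\supset E$ being the second and third spaces of the Oseledets filtration. Property (b) follows from (a) and the identity $\sum_\alpha q^{(k)}_\alpha\lambda^{(k)}_\alpha=1$.

\subsection{Blocks and special Birkhoff sums}
For a function $\psi$ on $I$, define $S_n\psi$ for $n\in\Z$ by $S_0\psi=0$ and $S_{n+1}\psi-S_n\psi=\psi\circ T^n$. The \emph{special Birkhoff sum} $S(j,k)\psi$ of a function $\psi$ on $I^{(j)}$ is the function on $I^{(k)}$ obtained by adding $\psi$ along the visits to $I^{(j)}$ until the first return to $I^{(k)}$. The operator $S(j,k)$ preserves integrals, and acts by $B(j,k)$ on functions constant on the exchanged intervals.

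Given $x\in I$, a \emph{$k$-block} of type $\alpha$ is an interval of integers $[n,n+q^{(k)}_\alpha)$ with $T^nx\in I^{(k)}_\alpha$. The $k$-blocks partition $\Z$. The $0$-blocks are singletons, and each $(k+1)$-block is a union of at most $\|B(k,k+1)\|$ consecutive $k$-blocks. The next lemma goes back to Zorich \cite{Zo2}.

\begin{lemma}\label{lem:sums}
Let $T$ satisfy the conclusions of Proposition~\ref{prop:typical}. If $\psi$ is bounded and $\|S(0,k)\psi\|_\infty\le e^{ak+o(k)}$ with $a\ge0$, then $\|S_n\psi\|_\infty\le n^{a+o(1)}$ as $n\to+\infty$.
\end{lemma}

\begin{proof}
Cut $[0,n)$ into maximal blocks, each taken with its highest level. By (b), these levels are at most $(1+o(1))\log n$. A piece of level $k$ lies in the $(k+1)$-block of $0$ or of $n-1$. So there are at most $2\|B(k,k+1)\|=e^{o(k)}$ pieces of level $k$, and each contributes a value of $S(0,k)\psi$.
\end{proof}

\subsection{The walk and its potential}
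Let $BV_0$ be the space of mean zero functions of bounded variation on $I$, with norm $\|\varphi\|_\infty+\Var\varphi$. Given $\varphi\in BV_0$, define $p$ by \eqref{phi}. There is $\kappa>0$ with $\kappa\le p\le1-\kappa$. For $x\in I$, the \emph{potential} is
\[
V(n)=V_x(n)=S_n\varphi(x).
\]
The walk is the electrical network in which the edge $\{n-1,n\}$ has resistance $e^{V(n)}$. It is reversible with respect to
\[
w(n)=e^{-V(n)}+e^{-V(n+1)} .
\]
We write $\P_n$, $\E_n$ for the walk started at $n$, and $\tau_A$ for the hitting time of a set $A$. The letter $C$ denotes constants which do not depend on $x$. For $a<c$ and $a\le n\le c$, the theory of networks \cite[Ch.~2]{LP} gives
\begin{align}
\P_n(\tau_c<\tau_a)&=\sum_{a<j\le n}e^{V(j)}\Big/\sum_{a<j\le c}e^{V(j)},\label{W1}\\
\E_n\,\tau_{\{a,c\}}&\le C(c-a)^2\exp\max_{a\le m\le c}\Big(\min\big(\max_{[a,m]}V,\max_{[m,c]}V\big)-V(m)\Big).\label{W2}
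\end{align}
Indeed, the expected number of visits to $m$ before $\tau_{\{a,c\}}$ is at most $w(m)$ times the effective resistance between $m$ and $\{a,c\}$. Finally, reversibility gives for all $m,n$
\begin{equation}\label{W3}
\P_n(X_s=m)\le \frac{w(m)}{w(n)},\qquad \P_n(\tau_m\le t)\le C(t+1)\,e^{V(n)-V(m)} .
\end{equation}

\section{Separated i.e.m.\ and the shape of the potential}\label{sec:sep}

In this section we introduce the Diophantine condition and show that it has full measure. We then transfer it to functions of bounded variation.

\subsection{The separation condition}
We call two $k$-blocks \emph{distant} if at least one $k$-block lies strictly between them.

\begin{definition}\label{def:sep}
The i.e.m.\ $T$ is \emph{separated} if it satisfies the conclusions of Proposition~\ref{prop:typical}, and if there is $v\in\Gamma_0\setminus E$ with the following property. For every rational $\eta\in(0,\theta)$, every large enough $k$, every $x\in I$, and any two distant $k$-blocks $J,J'$ contained in an interval of length $e^{(1+\eta)k}$,
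\begin{equation}\label{sep}
\Big|\min_{n\in J}S_nv(x)-\min_{n\in J'}S_nv(x)\Big|\ge e^{(\theta-11\eta)k},
\end{equation}
and the same holds for the maxima.
\end{definition}

Thus the extrema of two nearby blocks differ by almost as much as the size of the fluctuations allows.

\begin{proposition}\label{prop:full}
For almost every $\lambda\in\Delta$, the i.e.m.\ $T$ is separated.
\end{proposition}

\begin{proof}
The functions $\mathbf 1_{I_\beta}-\lambda_\beta$, $\beta\in\A$, span $\Gamma_0$, so one of them is not in $E$. It is therefore enough to fix $\beta$ and $\eta$, to set $v=\mathbf 1_{I_\beta}-\lambda_\beta$, and to prove \eqref{sep} for large $k$ and almost every $\lambda$ such that $v\notin E$. The maxima are treated in the same way.

Let $K=\lceil(1+2\eta)k\rceil$. For a path $\gamma$ stopped at level $K$, let $\delta_\gamma$ be the length of the range of the coordinate $\lambda_\beta$ on $\Delta_\gamma$. We call $\gamma$ \emph{good} if
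\[
\min_\alpha q^{(k)}_\alpha\ge e^{(1-\eta)k},\qquad \min_\alpha q^{(K)}_\alpha\ge e^{(1+\eta)k},\qquad \delta_\gamma\ge e^{(\theta-1-\eta)K}.
\]
At the vertex $\alpha$ of $\Delta_\gamma$, the coordinate $\lambda_\beta$ takes the value $B(0,K)_{\alpha\beta}/q^{(K)}_\alpha$. On the other hand,
\[
v^{(K)}_\alpha=B(0,K)_{\alpha\beta}-\lambda_\beta\,q^{(K)}_\alpha .
\]
Hence $\delta_\gamma\ge\|v^{(K)}\|/(2e^K)$. By Proposition~\ref{prop:typical}, for almost every $\lambda$ with $v\notin E$, the path of $\lambda$ is good for all large $k$.

Fix a good path $\gamma$. We estimate the proportion of $\Delta_\gamma$ on which \eqref{sep} fails for some $x$, $J$ and $J'$. The blocks $J,J'$ lie in the union of two consecutive $K$-blocks. The types of these two blocks and the path $\gamma$ determine the itinerary of the orbit along this union, as well as its subdivision into $k$-blocks. There are at most $4e^{K-(1-\eta)k}\le Ce^{3\eta k}$ such $k$-blocks. So there are at most $Ce^{6\eta k}$ configurations to consider, in a list which depends only on $\gamma$.

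Fix one configuration, with $J$ to the left of $J'$, and put the origin at the beginning of the first $K$-block. Let $M(n)$ be the number of visits to $I_\beta$ before time $n$, which depends only on the configuration. Then $S_nv=M(n)-\lambda_\beta n$, and the difference in \eqref{sep} is $F(\lambda_\beta)$, where
\[
F(u)=\min_{n\in J}\big(M(n)-un\big)-\min_{n'\in J'}\big(M(n')-un'\big).
\]
The function $F$ is continuous and piecewise affine. Its slopes are of the form $n'-n$ with $n\in J$, $n'\in J'$. As the blocks are distant, they are at least $e^{(1-\eta)k}$. Therefore $\{|F|<e^{(\theta-11\eta)k}\}$ is an interval of length at most $2e^{(\theta-1-10\eta)k}$.

The law of $\lambda_\beta$ on $\Delta_\gamma$ has density at most $(d-1)/\delta_\gamma$. Indeed, $\Delta_\gamma$ contains the two cones which join any level set of $\lambda_\beta$ to points where $\lambda_\beta$ is smallest and largest. Moreover $\delta_\gamma^{-1}\le Ce^{(1-\theta+3\eta)k}$. The proportion we want is thus at most
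\[
C\,e^{6\eta k}\,e^{(\theta-1-10\eta)k}\,e^{(1-\theta+3\eta)k}=Ce^{-\eta k}.
\]
We sum over the good paths and apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Correcting functions of bounded variation}
From now on, $T$ is separated and $v$ is as in Definition~\ref{def:sep}.

\begin{proposition}\label{prop:corr}
There is a continuous linear form $D$ on $BV_0$, with $D(v)=1$ and $D_{|E}=0$, such that for every $\varphi\in BV_0$
\[
\|S_n(\varphi-D(\varphi)v)\|_\infty\le n^{\theta'+o(1)}\qquad(n\to+\infty).
\]
\end{proposition}

\begin{proof}
Write $S(0,k)\varphi=\chi_k+\psi_k$, where $\chi_k$ is constant on each $I^{(k)}_\alpha$ and $\psi_k$ has mean zero on each $I^{(k)}_\alpha$. The floors of a tower are disjoint intervals, so $\|\psi_k\|_\infty\le\Var\varphi$. Set $e_0=\chi_0$ and, for $k\ge1$,
\[
e_k=\chi_k-B(k-1,k)\chi_{k-1}=S(k-1,k)\psi_{k-1}-\psi_k .
\]
Then $\|e_k\|\le e^{o(k)}\|\varphi\|_{BV}$. As $e_k$ has mean zero on $I^{(k)}$, we can write $e_k=c_kv^{(k)}+e'_k$ with $e'_k\in E^{(k)}$. By Proposition~\ref{prop:typical}(c),
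\[
|c_k|\le e^{-\theta k+o(k)}\|\varphi\|_{BV},\qquad \|e'_k\|\le e^{o(k)}\|\varphi\|_{BV}.
\]
Define $D(\varphi)=\sum_{k\ge0}c_k$. This form is linear and continuous. It has the stated values on $v$ and $E$, since $e_k=0$ for $k\ge1$ when $\varphi\in\Gamma_0$. Finally,
\[
S(0,k)(\varphi-D(\varphi)v)=\psi_k+\sum_{j\le k}B(j,k)e'_j-\sum_{j>k}c_j\,v^{(k)}
\]
is bounded by $e^{\theta'k+o(k)}$, and Lemma~\ref{lem:sums} applies.
\end{proof}

\subsection{Three estimates on the potential}
We say that $m<n$ form a \emph{rise} of height $V(n)-V(m)$, or a \emph{fall} of height $V(m)-V(n)$, according to which of these numbers is positive.

\begin{proposition}\label{prop:pot}
Let $\varphi\in BV_0$ with $D(\varphi)\ne0$, and let $\va>0$. There are $\zeta>0$ and $L_0$ such that the following hold for every $x\in I$ and every $L\ge L_0$.
\begin{itemize}
\item[(a)] $|V(n)-V(m)|\le L^{\theta+\va}$ whenever $|n-m|\le L$.
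\item[(b)] Every interval of length $L$ contains a rise and a fall of height at least $L^{\theta-\va}$.
\item[(c)] If $|n-m|=L$, there is a level $k$ with $2e^k\le L^{1-\zeta}$ such that the minima of $V$ on the $k$-blocks of $m$ and of $n$ differ by at least $L^{\theta-\va}$. The same holds for the maxima.
\end{itemize}
\end{proposition}

\begin{proof}
Write $V(n)=D(\varphi)S_nv(x)+R(n)$. By Proposition~\ref{prop:corr}, the oscillation of $R$ on an interval of length $L$ is at most $L^{\theta'+o(1)}$. Part (a) then follows from Lemma~\ref{lem:sums} applied to $v$.

For (b), note that $\sum_\alpha\lambda^{(k)}_\alpha v^{(k)}_\alpha=0$ and that the lengths $\lambda^{(k)}_\alpha$ have ratios $e^{o(k)}$. So $v^{(k)}$ has both a positive and a negative entry of size $e^{\theta k+o(k)}$. By \eqref{heights} and Proposition~\ref{prop:typical}(a), there is $k=(1+o(1))\log L$ such that every interval of length $L$ contains in its interior $k$-blocks of all types. Across a block of type $\alpha$, the potential changes by $D(\varphi)v^{(k)}_\alpha+O(e^{\theta'k+o(k)})$. This gives (b).

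For (c), choose a rational $\eta>0$ with $13\eta<\va$ and $(1+\eta)\theta'<\theta-12\eta$, and set $\zeta=\eta/2$. Let $k$ be the least integer with $e^{(1+\eta)k}\ge2L$. For large $L$ we have $2e^k\le L^{1-\zeta}$. By \eqref{heights}, the $k$-blocks of $m$ and $n$ are then distant, and lie in an interval of length $2L$. On this interval the oscillation of $R$ is at most $e^{(\theta-12\eta)k}$. We apply Definition~\ref{def:sep}, exchanging minima and maxima if $D(\varphi)<0$. The extrema of $V$ on the two blocks differ by at least
\[
|D(\varphi)|\,e^{(\theta-11\eta)k}-e^{(\theta-12\eta)k}\ge e^{(\theta-12\eta)k}\ge L^{\theta-13\eta}.\qedhere
\]
\end{proof}

As a first consequence, deep local minima occur only at a bounded number of places in $I$. Let
\[
\mathcal M_k=\{y\in I:\ V_y(n)\ge0\text{ for all }|n|\le2e^k\}.
\]

\begin{corollary}\label{cor:finite}
Assume $D(\varphi)\ne0$. There is $C_0$ such that, for every $k$, the set $\mathcal M_k$ is covered by at most $C_0$ floors of level $k$. In particular, there are only finitely many orbits along which the potential attains its infimum or its supremum.
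\end{corollary}

\begin{proof}
Let $y=T^nz$ and $y'=T^{n'}z'$ belong to $\mathcal M_k$, with $z,z'\in I^{(k)}_\alpha$ and $0\le n,n'<q^{(k)}_\alpha$. On the block $[0,q^{(k)}_\alpha)$, the potential $V_z$ is minimal at $n$, the potential $V_{z'}$ is minimal at $n'$, and $|V_z-V_{z'}|\le\Var\varphi$. Hence $V_z(n')\le V_z(n)+2\Var\varphi$.

Suppose that $L=|n-n'|\ge L_0$, and apply Proposition~\ref{prop:pot}(c) to $V_z$ with $\va=\theta/2$. The level which it provides is less than $k$, because $L<2e^k$. So the two blocks lie in $[0,q^{(k)}_\alpha)$, and the minima of $V_z$ on them differ by at most $2\Var\varphi$. Thus $L^{\theta/2}\le2\Var\varphi$.

The floors of a tower which meet $\mathcal M_k$ are therefore at bounded distance from each other, which proves the first claim. Since the lengths of the floors tend to $0$, the set $\bigcap_k\mathcal M_k$ is finite. The same argument applies to $-\varphi$.
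\end{proof}

\section{Localization of the walk}\label{sec:loc}

\subsection{Statement of the results}
In the three theorems below, $T$ is a separated i.e.m.\ of genus $g\ge2$, and $\varphi\in BV_0$ satisfies $D(\varphi)\ne0$. By Proposition~\ref{prop:full}, the first assumption holds for almost every $\lambda$. The walk starts at $0$.

\begin{theorem}[Range]\label{thm:range}
For every $x\in I$, almost surely
\[
\lim_{t\to\infty}\frac{\log\max_{s\le t}|X_s|}{\log\log t}=\frac{\theta_1}{\theta_2}.
\]
\end{theorem}

\begin{theorem}[Localization]\label{thm:loc}
For every $x\in I$ outside finitely many orbits, there are a set $\mathcal T\subset\mathbb N$ of logarithmic density one and integers $(b_t)_{t\in\mathcal T}$ with the following properties.
\begin{enumerate}
\item For every $\va>0$ there is $K_0$ such that, for all $K\ge K_0$,
\[
\limsup_{t\to\infty,\ t\in\mathcal T}\P_0(|X_t-b_t|>K)\le\exp(-K^{\theta-\va}).
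\]
\item Let $\mu_t$ be the probability proportional to $w$ on the set of sites $n\equiv t\pmod 2$ with $|n-b_t|\le\log t$. The total variation distance between $\mu_t$ and the law of $X_t$ tends to $0$ as $t\to\infty$ in $\mathcal T$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Environment seen from the particle]\label{thm:atomic}
For every $x\in I$, every weak limit point on $[0,1]$ of the laws of $T^{X_t}x$, as $t\to\infty$, is purely atomic.
\end{theorem}

\begin{remark}\label{rem:kernel}
Some assumption on $\varphi$ is needed. If $\varphi=\psi\circ T-\psi$ with $\psi$ bounded, then the potential is bounded, and by \eqref{W2} the walk leaves $(-L,L)$ in expected time $O(L^2)$. The kernel of $D$ also contains functions which correspond to the lower positive exponents or to zero exponents. Our tilting argument is specific to $\theta_2$, and we make no claim about these functions.
\end{remark}

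\subsection{The range of the walk}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
Let $\sigma_L=\tau_{\{-L,L\}}$, and let $\va>0$ be small. By \eqref{W2} and Proposition~\ref{prop:pot}(a), we have $\E_0\sigma_L\le CL^2\exp((2L)^{\theta+\va})$. So $\P_0(\sigma_L>\exp L^{\theta+2\va})$ is summable in $L$.

By Proposition~\ref{prop:pot}(b), the interval $[0,L]$ contains a rise, and $[-L,0]$ a fall, of height at least $L^{\theta-\va}$. To reach $L$ or $-L$, the walk has to go from the lower to the upper end of one of these. By \eqref{W3} and the strong Markov property, $\P_0(\sigma_L\le\exp L^{\theta-2\va})$ is summable as well. Hence $\log\log\sigma_L/\log L\to\theta$ almost surely, which is equivalent to the statement.
\end{proof}

\subsection{Valleys}
Let $H$ be a large real number. Until the end of the paper, $o(1)$ refers to $H\to\infty$ and is uniform in $x$. We use three auxiliary quantities:
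\begin{itemize}
\item $\ell$ is the largest integer such that $\|S_n\varphi\|_\infty<H/2$ for $0\le n\le\ell$;
\item $N$ is the least integer such that, for every $x$, every interval of length $N$ contains a rise and a fall of height at least $3H$;
\item $r=(\log H)^2$.
\end{itemize}
Clearly $\ell\le N$. By Proposition~\ref{prop:pot}(a) and (b), both $\ell$ and $N$ are equal to $H^{1/\theta+o(1)}$.

For $h>0$, a site $b$ is an \emph{$h$-minimum} if there are $a<b<c$ with
\[
V\ge V(b)\ \text{ on }[a,c],\qquad V(a),\,V(c)\ge V(b)+h .
\]
The smallest such interval $[a,c]$ is the \emph{$h$-valley} of $b$. For $h\le3H$, its ends are within distance $N$ of $b$. Every interval of length $2N$ contains a $3H$-minimum: take a lowest point between a fall in its first half and a rise in its second half.

The next lemma is where separation is used.

\begin{lemma}\label{lem:valley}
For every $\va\in(0,\theta)$ there is $L_0$ such that the following holds for all large $H$. Let $b$ be a minimum point of $V$ on an interval $[a,c]$ of length at most $4N$, with $V(a),V(c)\ge V(b)+H$. Then, for $m\in[a,c]$ with $|m-b|\ge L_0$,
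\begin{equation}\label{sharp}
V(m)-V(b)\ge\min\big(|m-b|^{\theta-\va},\,H/2\big).
\end{equation}
The same holds for $-V$.
\end{lemma}

\begin{proof}
Assume that $V(m)-V(b)<H/2$, and let $L=|m-b|$. By the definition of $\ell$, both $m$ and $b$ are at distance more than $\ell$ from $a$ and $c$. For large $H$ we have $L^{1-\zeta}\le(4N)^{1-\zeta}<\ell$. So the blocks of $m$ and $b$ given by Proposition~\ref{prop:pot}(c) lie in $[a,c]$. The minimum of $V$ on the block of $b$ is $V(b)$, and the minimum on the block of $m$ lies between $V(b)$ and $V(m)$. Hence $V(m)-V(b)\ge L^{\theta-\va}$.
\end{proof}

We apply \eqref{sharp} with $\va/2$, sum over $m$, and use $Ne^{-H/2}=o(1)$. For any given constant $C$, we get for $K\ge K_0$ (depending on $\va$ and $C$)
\begin{equation}\label{tail}
C\sum_{m\in[a,c],\ |m-b|>K}e^{V(b)-V(m)}\le\exp(-K^{\theta-\va})+o(1).
\end{equation}
In particular, $\sum_{m\in[a,c]}e^{V(b)-V(m)}$ is bounded.

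A walk is not localized at a time when it is about to leave a valley, so we have to discard such times.

\begin{definition}
A number $h\in[H,2H]$ is \emph{regular} if every $(h-r)$-minimum in $[-3N,3N]$ is an $(h+r)$-minimum.
\end{definition}

\begin{lemma}\label{lem:regular}
The numbers $h\in[H,2H]$ which are not regular are covered by $H^{o(1)}$ intervals of length $2r$.
\end{lemma}

\begin{proof}
Call \emph{depth} of $b$ the supremum of the $h$ such that $b$ is an $h$-minimum. If $h$ is not regular, it is within $r$ of the depth of some $(H/2)$-minimum in $[-3N,3N]$.

Let $b,b'$ be two $(H/2)$-minima with $|b-b'|\le\ell$. The oscillation of $V$ between them is less than $H/2$. So, for $h'\ge H/2$, the $h'$-valley of either point contains the other in its interior, whenever this valley exists. Taking $h'=H/2$ gives $V(b)=V(b')$, and then $b$ and $b'$ have the same depth. There are thus at most $6N/\ell+2=H^{o(1)}$ depths to consider.
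\end{proof}

\subsection{Trapping at regular times}

\begin{proposition}\label{prop:trap}
Let $h\in[H,2H]$ be regular, let $t=\lfloor e^h\rfloor$ and $|n|\le N$. Let $b^-\le n\le b^+$ be the closest $h$-minima on each side of $n$.
\begin{itemize}
\item[(a)] $\P_n(\tau_{\{b^-,b^+\}}>t/2)=o(1)$.
\item[(b)] Let $b\in\{b^-,b^+\}$ and $\va\in(0,\theta)$. For $K\ge K_0(\va)$ and $s\le t$,
\[
\P_b(|X_s-b|>K)\le\exp(-K^{\theta-\va})+o(1).
\]
\item[(c)] For $b\in\{b^-,b^+\}$ and $t/2\le s\le t$, the law of $X_s$ under $\P_b$ is within $o(1)$, in total variation, of the probability proportional to $w$ on the sites $m\equiv b+s\pmod2$ with $|m-b|\le h$.
\end{itemize}
\end{proposition}

\begin{proof}
Note that $b^\pm\in[-3N,3N]$ and $b^+-b^-\le4N$.

(a) We may assume $b^-<b^+$. Suppose that there are $b^-\le a<m<c\le b^+$ with $V(a),V(c)\ge V(m)+h-r$. A minimum point of $V$ on $[a,c]$ is then an $(h-r)$-minimum lying strictly between $b^-$ and $b^+$. By regularity it is an $h$-minimum, which contradicts the choice of $b^\pm$. So \eqref{W2} gives $\E_n\tau_{\{b^-,b^+\}}\le CN^2e^{h-r}$. This is $o(t)$, since $N$ is polynomial in $H$ and $r=(\log H)^2$.

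(b) By regularity, $b$ has an $(h+r)$-valley $[a,c]$. By \eqref{W3},
\[
\P_b(\tau_{\{a,c\}}\le t)\le Cte^{-h-r}=o(1).
\]
For $m\in(a,c)$ we have $\P_b(X_s=m)\le Ce^{V(b)-V(m)}$. We conclude by \eqref{tail}.

(c) For an integer $i$, let $Z_i$ be the $w$-mass of the sites of $(a,c)$ which have the parity of $i$, and let $\rho_i$ be the normalized restriction of $w$ to these sites. Each edge has one end of each parity, and the two extreme edges of $[a,c]$ have conductance $O(e^{-V(b)-h})$. Hence $Z_0/Z_1=1+o(1)$, and both masses are at least $e^{-V(b)}$.

Let $Y$ be the walk with initial law $\rho_b$. Since $w$ is invariant, $\P(Y_s=m)\le w(m)/Z_b$ for all $s$ and $m$. As in (b), $Y$ stays in $(a,c)$ up to time $t$ with probability $1-o(1)$, and it satisfies the tail bound of (b). On $(a,c)$, the law of $Y_s$ is at most $(1+o(1))\rho_{b+s}$. So this law is within $o(1)$ of $\rho_{b+s}$. Since $h<\ell$ for large $H$, \eqref{tail} shows that $\rho_{b+s}$ is within $o(1)$ of the measure in the statement.

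It remains to couple $Y$ with the walk $X$ started at $b$. Run them independently until they meet, and together afterwards. Put $\delta_K=\exp(-K^{\theta/2})$, and fix integers $K$ and $J$, with $K$ large. For two independent copies, at each of the times $0,K,\dots,(J-1)K$, both walks are within $K$ of $b$, except with probability $2\delta_K+o(1)$. By Markov's inequality, this happens at $J/2$ or more of these times, except with probability $4\delta_K+o(1)$. At each such time their distance is even and at most $2K$. So they meet during the next $K$ steps with conditional probability at least $\kappa^{2K}$. The probability that they have not met by time $JK$ is therefore at most
\[
4\delta_K+(1-\kappa^{2K})^{J/2}+o(1).
\]
We let $H$, then $J$, then $K$ tend to infinity.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:loc} and~\ref{thm:atomic}}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
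By Corollary~\ref{cor:finite}, we may assume that $V_x$ does not attain its supremum. Given a large $t$, let $H$ be the power of $2$ with $H\le\log t<2H$. Let $\mathcal T$ be the set of $t$ for which $h=\log t$ is regular. By Lemma~\ref{lem:regular}, the sum of $1/t$ over the $t\notin\mathcal T$ attached to a given $H$ is at most $H^{o(1)}$. So $\mathcal T$ has logarithmic density one.

Let $t\in\mathcal T$, and apply Proposition~\ref{prop:trap} with $n=0$. With probability $1-o(1)$, the walk reaches $\{b^-,b^+\}$ by time $t/2$. From then on, it is described by parts (b) and (c). We only have to show that the choice between $b^-$ and $b^+$ is irrelevant or asymptotically deterministic. Let $u$ be a maximum point of $V$ on $[b^-,b^+]$. There are two cases.

\smallskip
\noindent\emph{Case 1: $V(u)<\max(V(b^-),V(b^+))+H$.} Assume for instance that $V(b^-)\ge V(b^+)$. The $(h+r)$-valley of $b^-$ then contains $b^+$. Thus $V(b^+)=V(b^-)$, and \eqref{sharp} shows that $b^+-b^-$ is bounded. We set $b_t=b^+$. Conclusion (1) follows from Proposition~\ref{prop:trap}(b), used with $\va/2$ to absorb the bounded shift. Conclusion (2) follows from Proposition~\ref{prop:trap}(c), because by \eqref{tail} the measures attached to $b^-$ and $b^+$ differ by $o(1)$.

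\smallskip
\noindent\emph{Case 2: $V(u)\ge\max(V(b^-),V(b^+))+H$.} Then $u$ maximizes $V$ on $[u-\ell,u+\ell]$. Since $\ell\to\infty$ and $V$ has no global maximum, $|u|\to\infty$ as $t\to\infty$ in this case. If $u>0$, then \eqref{W1} and \eqref{tail}, applied to $-V$ on $[b^-,b^+]$, give
\[
\P_0(\tau_{b^+}<\tau_{b^-})\le\sum_{b^-<j\le0}e^{V(j)-V(u)}\longrightarrow0 ,
\]
and we set $b_t=b^-$. If $u<0$, we find in the same way that $\P_0(\tau_{b^-}<\tau_{b^+})\to0$, and we set $b_t=b^+$. Both conclusions follow from Proposition~\ref{prop:trap} and the strong Markov property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:atomic}]
Given any large $t$, take now $H=\frac12\log t$. To leave $[-N,N]$, the walk must climb a height $3H$. By \eqref{W3}, it stays in $[-N,N]$ up to time $t$ with probability $1-O(e^{-H})$. By Lemma~\ref{lem:regular}, there is a regular $h\in[H,2H]$. We apply the Markov property at time $t-\lfloor e^h\rfloor$, and then Proposition~\ref{prop:trap}(a) and (b). It follows that for every $\delta>0$ there is $K$ such that, for all large $t$, the site $X_t$ is within $K$ of an $H$-minimum with probability at least $1-\delta$.

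Fix a level $k$. If $b$ is an $H$-minimum and $\ell\ge2e^k$, then $T^bx\in\mathcal M_k$. Hence, for all large $t$,
\[
\P_0\Big(T^{X_t}x\in\bigcup_{|j|\le K}T^j\mathcal M_k\Big)\ge1-\delta .
\]
Each $T^j$ is a piecewise translation with at most $d|j|+1$ pieces. By Corollary~\ref{cor:finite}, the union above is covered by $C_K$ closed intervals of length at most $|I^{(k)}|$, where $C_K$ does not depend on $k$. Any weak limit $\sigma$ of the laws of $T^{X_t}x$ gives mass at least $1-\delta$ to the union of these intervals.

Now let $k\to\infty$ along a subsequence for which the $C_K$ intervals converge to points. Then $\sigma$ gives mass at least $1-\delta$ to a finite set. As $\delta$ is arbitrary, $\sigma$ is purely atomic.
\end{proof}

\end{document}
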